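\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}

\title{Exact Competitive Ratios for Scheduling with\\ Obligatory Testing by Threshold Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In scheduling with obligatory testing, a job can be processed only after a test that discloses its processing time. Buld recently showed that $1$-SORT, which always runs a shortest available operation, has competitive ratio exactly $\varphi=(1+\sqrt5)/2$ for total completion time, and he determined the ratio of $\beta$-SORT for every $\beta>0$. We give a short direct proof of both results. For each threshold, we count the jobs that wait for the operations above that threshold, and we compare the algorithm with the optimum by completing a square. The argument needs no instance reduction, exchange argument, or pairwise delays, and it treats all values of $\beta$ in one calculation.
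\end{abstract}

\section{Introduction}
When processing times have to be discovered by tests, a scheduler must divide its time between learning about new jobs and finishing known ones. This trade-off has been studied in stochastic~\cite{levi} and adversarial~\cite{durr} models. Index rules resolve it by giving each operation a priority value and always running an available operation of least value. This paper shows that the exact guarantee of the standard index rules for obligatory tests follows from an elementary count.

\subsection{Problem Definition}
The model is due to Dogeas, Erlebach, and Liang~\cite{dogeas}. One machine and $n$ jobs are available at time $0$. Job $j$ has a test of known length $t_j\ge0$ and a processing operation of length $p_j\ge0$. The latter becomes available, and $p_j$ becomes known, when the test ends. No operation may be interrupted, but other work may be placed between the two operations of a job. The completion time $C_j$ is the end of the processing operation of $j$, and the cost of a schedule is $\sum_j C_j$. Idle time never helps, so a \emph{schedule} is an ordering of the $2n$ operations in which each job is tested before it is processed.

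\subsection{Preliminaries and Related Work}
We write $\ALG$ for the cost of the algorithm and $\OPT$ for the least cost of any schedule. The competitive ratio is the supremum of $\ALG/\OPT$ over all instances with $\OPT>0$. The Golden Ratio $\varphi$ satisfies $\varphi-1=1/\varphi$.

Dogeas et al.~\cite{dogeas} adapted the rule $\beta$-SORT from a rule of Albers and Eckl~\cite{albers} for optional tests. By amortizing the delays that pairs of jobs cause each other, they bounded the ratio of $1$-SORT by $1.861$. They also gave lower-bound instances for every $\beta$, which yield $\varphi$ at $\beta=1$. Buld~\cite{buld} proved that these instances are the worst ones, by extending an instance-reduction technique of D\"urr, Erlebach, Megow, and Mei{\ss}ner~\cite{durr}. His is the only earlier proof of the exact ratios that we know of. For arbitrary deterministic algorithms, Liang and Liang~\cite{liang} proved a lower bound of $3/2$, and Rozho\v{n}~\cite{rozhon} showed that the best asymptotic ratio with uniform testing times is about $1.57$.

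Our tools are standard. Charging each unit of work to the unfinished jobs is a familiar way to compute total completion time (see, e.g.,~\cite{rozhon}), and writing a number as an integral over thresholds is the layer-cake formula. Tight competitive ratios have been obtained by comparing two quadratic forms before, for instance by J\"ager, Sagnol, Schmidt genannt Waldschmidt, and Warode~\cite{jager}.

\subsection{Contributions}
We give a new proof of Buld's main result, that $1$-SORT has competitive ratio exactly $\varphi$, and of his formula for every $\beta>0$. The proof allows arbitrary testing times and arbitrary tie-breaking, and it invokes no external result. What is new is the upper-bound argument. The matching instances are those of~\cite{dogeas}, in essentially the form given in~\cite{buld}, and we verify them for completeness. We do not treat the randomized results of~\cite{buld}.

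\subsection{Outline of the Paper}
Section~\ref{sec:method} contains two short lemmas on index rules. Section~\ref{sec:det} applies them first to $1$-SORT and then to $\beta$-SORT. Section~\ref{sec:conclusion} concludes.

\section{A Threshold-Counting Method}\label{sec:method}
The method has three steps: write the cost as an integral over thresholds, bound the integrand by counting jobs, and compare the bounds for the algorithm and the optimum at each threshold. This section prepares the first two.

Suppose that the length of each operation $o$ is written as $w(o)v(o)$, with a \emph{weight} $w(o)>0$ and a \emph{priority value} $v(o)\ge0$. The \emph{index rule} always runs an available operation of least priority value, breaking ties arbitrarily. For $1$-SORT, all weights are $1$ and $v(o)$ is the length of $o$.

In a given schedule, let $N(o)$ be the number of jobs that are unfinished when $o$ is selected, i.e., whose processing operation is $o$ or comes after $o$. For a threshold $x\ge0$, call $o$ \emph{heavy} if $v(o)>x$, and define the \emph{cost at threshold $x$} as
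\[
  F_x:=\sum_{o\text{ heavy}} w(o)N(o).
\]

\begin{lemma}\label{lem:integral}
Every schedule satisfies $\sum_j C_j=\int_0^\infty F_x\,dx$.
\end{lemma}
\begin{proof}
Operation $o$ adds its length to exactly $N(o)$ completion times, so it contributes $w(o)v(o)N(o)$ to the left-hand side. It contributes the same to the right-hand side, because it is heavy exactly for $x\in[0,v(o))$.
\end{proof}

Write $\ALG_x$ and $\OPT_x$ for the value of $F_x$ in the schedule of the index rule and in a fixed optimal schedule. By Lemma~\ref{lem:integral}, to prove $\ALG\le\rho\cdot\OPT$ it suffices to prove $\ALG_x\le\rho\cdot\OPT_x$ for every $x$.

Fix $x$, and let $m$ be the number of jobs that have a heavy operation. In a given schedule, assign these jobs the \emph{ranks} $m,m-1,\dots,1$ in the order in which their last heavy operations are run.

\begin{lemma}\label{lem:rank}
Let $o$ be a heavy operation of the job of rank $k$.
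\begin{enumerate}
\item[(a)] In every schedule, $N(o)\ge k$.
\item[(b)] In the schedule of the index rule, $N(o)\le m$, and $N(o)=k$ if $o$ is the last heavy operation of its job.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H(o)$ count the jobs that have a heavy operation among $o$ and the operations after $o$. By the definition of the ranks, $k\le H(o)\le m$, and $H(o)=k$ if $o$ is the last heavy operation of its job. All of these jobs are unfinished, so $N(o)\ge H(o)$, which proves~(a).

When the index rule selects $o$, every unfinished job has an available operation. That operation has priority value at least $v(o)>x$, so it is heavy. Hence $N(o)=H(o)$, which proves~(b).
\end{proof}

\section{Deterministic Algorithms}\label{sec:det}
Section~\ref{sec:family} defines $\beta$-SORT and states its ratio. Section~\ref{sec:comparison} compares our approach with the earlier ones, and Section~\ref{sec:exact} contains the proofs.

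\subsection{Algorithmic Family}\label{sec:family}
\begin{definition}
For $\beta>0$, the algorithm $\beta$-SORT is the index rule in which the test of job $j$ has priority value $t_j$ and weight $1$, and its processing operation has priority value $p_j/\beta$ and weight $\beta$.
\end{definition}
The priority values in~\cite{buld,dogeas} are $\beta t_j$ and $p_j$. We have divided them by $\beta$, which does not change the algorithm.

\begin{theorem}[Buld~\cite{buld}]\label{thm:beta}
Under any tie-breaking rule, $\beta$-SORT has competitive ratio
\[
  \rho(\beta)=
  \begin{cases}
    \frac12\Bigl(1+\sqrt{1+4/\beta}\Bigr), & 0<\beta\le1,\\[1ex]
    \frac1{2\beta}\Bigl(1+\sqrt{1+4\beta(\beta^2+\beta-1)}\Bigr), & \beta\ge1.
  \end{cases}
\]
The unique minimum of this function is $\rho(1)=\varphi$.
\end{theorem}

\subsection{Comparison of Analysis Methods}\label{sec:comparison}
Comparing delays one pair of jobs at a time cannot give a bound below $2$~\cite{buld,dogeas}. Buld~\cite{buld} avoids this obstacle by modifying the instance. He repeatedly shifts groups of operation times, keeping the order of the algorithm and not decreasing the ratio, until only the job types $(t_j,p_j)=(0,\beta),(1,\beta),(1,0)$ remain. An exchange argument then finds the worst tie-breaking, and the costs are computed from tables of pairwise delays. For $\beta\ne1$, two further calculations, one for each side of $1$, remove a job type before the ratio is maximized.

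His three types motivate our approach: they correspond to the three ways in which a job can have heavy operations. Lemma~\ref{lem:integral} exposes them at every threshold of the original instance, so nothing has to be shifted. Lemma~\ref{lem:rank} holds for every tie-breaking, so the worst one need not be found. The quadratic forms that we arrive at agree with the leading terms of the costs of the extremal instances in~\cite{buld,dogeas}.

\subsection{Exact Analysis of the Competitive Ratio of $\beta$-SORT}\label{sec:exact}
We begin with the main case, $\beta=1$.

\begin{theorem}[Buld~\cite{buld}]\label{thm:one}
Under any tie-breaking rule, $1$-SORT has competitive ratio exactly $\varphi$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Fix $x$. Let $m$ jobs have a heavy operation, and let $s$ of them have two. The heavy operations are the $m$ last ones, one for each rank, and $s$ further tests, which belong to jobs of distinct ranks. Lemma~\ref{lem:rank} therefore gives
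\[
  \ALG_x\le(1+\dots+m)+sm,
  \qquad
  \OPT_x\ge(1+\dots+m)+(1+\dots+s).
\]
Dropping the non-negative linear terms $(\varphi-1)m+\varphi s$, we obtain
\begin{equation}\label{eq:golden}
  2(\varphi\cdot\OPT_x-\ALG_x)\ \ge\ \varphi(m^2+s^2)-(m^2+2ms)\ =\ \varphi\Bigl(s-\frac m\varphi\Bigr)^2\ \ge\ 0.
\end{equation}
Integrating over $x$ yields $\ALG\le\varphi\cdot\OPT$.

\emph{Lower bound.} Let $\varepsilon>0$. Take $s=\lfloor n/\varphi\rfloor$ long jobs with $(t_j,p_j)=(1,1+\varepsilon)$ and $n-s$ short jobs with $(t_j,p_j)=(1+2\varepsilon,0)$. The algorithm first tests all long jobs, and then needs at least one more unit of time for each of the $n$ jobs. So $\ALG\ge sn+n(n+1)/2$. Running the jobs one after another, short jobs first, shows that $\OPT\le(1+2\varepsilon)\bigl(n(n+1)+s(s+1)\bigr)/2$. As $n\to\infty$, the quotient of these bounds tends to
\[
  \frac{1+2/\varphi}{(1+2\varepsilon)(1+1/\varphi^2)}=\frac{\varphi}{1+2\varepsilon}.
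\]
Now let $\varepsilon\to0$.
\end{proof}

For general $\beta$, the two operations of a job have different weights. The same count works if a job with one heavy operation is allowed to contribute a fraction to $s$.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Put $a:=\min\{1,\beta\}$ and $b:=\max\{1,\beta\}$. The function $h(r):=a(r-1)(br+b-1)$ increases strictly from $0$ to $\infty$ on $[1,\infty)$. Let $\rho>1$ be the solution of $h(\rho)=b^2$. This equation reads $\beta\rho^2-\beta\rho=1$ for $\beta\le1$ and $\beta\rho^2-\rho=\beta^2+\beta-1$ for $\beta\ge1$, so $\rho$ is the value stated in the theorem. Moreover,
\[
  h(\varphi)=a\bigl(b+(b-1)/\varphi\bigr)\le a(2b-1)\le b^2,
\]
with equality throughout exactly when $a=b=1$. Hence $\rho\ge\varphi$, with equality exactly when $\beta=1$.

To see that $\rho$ is the competitive ratio, define
\[
  A(m,s):=am^2+2bms-(b-1)s^2,\qquad B(m,s):=am^2+bs^2,
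\]
and put $c:=b\rho+b-1\ge b$ and $\lambda:=b/c\in(0,1]$. Since $a(\rho-1)c=b^2$, the identity in~\eqref{eq:golden} generalizes to
\begin{equation}\label{eq:square}
  \rho B(m,s)-A(m,s)=a(\rho-1)m^2-2bms+cs^2=c\,(s-\lambda m)^2.
\end{equation}

\emph{Upper bound.} Fix $x$, let $m$ jobs have a heavy operation, and consider any schedule. The heavy operations of the job of rank $k$ have total weight $a$, $b$, or $a+b$. Write this weight as $a+by_k$. Then $y_k\in[0,1]$, and $y_k=1$ if the job has two heavy operations. The sum $s:=\sum_{k=1}^m y_k$ does not depend on the schedule, since another schedule only permutes the $y_k$. We have
\begin{equation}\label{eq:sums}
  \sum_{k=1}^m k\,y_k\ge\frac{s(s+1)}2
  \qquad\text{and}\qquad
  \sum_{k=1}^m (m-k)\,y_k\ge\frac{s(s-1)}2.
\end{equation}
Indeed, the first inequality follows from $s^2=\sum_k y_k\bigl(y_k+2\sum_{i<k}y_i\bigr)\le\sum_k(2k-1)y_k$. The second is the first applied to the reversed sequence, with $s$ subtracted from both sides.

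In the optimal schedule, Lemma~\ref{lem:rank}(a) and~\eqref{eq:sums} give
\[
  2\,\OPT_x\ \ge\ 2\sum_k k(a+by_k)\ \ge\ B(m,s)+am+bs.
\]
In the schedule of $\beta$-SORT, Lemma~\ref{lem:rank}(b) shows that a heavy operation $o$ of the job of rank $k$ has $N(o)=k$ unless it is the test of a job with two heavy operations. In that case $w(o)=1$, $y_k=1$, and $N(o)\le k+(m-k)$. Hence, by~\eqref{eq:sums} and $b\ge1$,
\begin{align*}
  2\,\ALG_x&\ \le\ 2\sum_k\bigl(k(a+by_k)+(m-k)y_k\bigr)\\
  &\ =\ am(m+1)+2bms-2(b-1)\sum_k(m-k)y_k\\
  &\ \le\ A(m,s)+am+(b-1)s.
\end{align*}
By~\eqref{eq:square} we have $A\le\rho B$, and clearly $am+(b-1)s\le\rho(am+bs)$. Thus $\ALG_x\le\rho\cdot\OPT_x$, and integrating yields $\ALG\le\rho\cdot\OPT$.

\emph{Lower bound.} Let $\varepsilon>0$. Take $s=\lfloor\lambda n\rfloor$ long jobs $(1,(1+\varepsilon)\beta)$ and $n-s$ short jobs. A short job is $(1+2\varepsilon,0)$ if $\beta\ge1$ and $(0,(1+2\varepsilon)\beta)$ if $\beta<1$. In both cases it has one operation of positive length, with weight $a$ and priority value $1+2\varepsilon$. Apart from operations of length $0$, the algorithm therefore tests all long jobs, then processes them, and then runs the short jobs. Using $\beta-a=b-1$, we get
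\begin{align*}
  \ALG&\ \ge\ sn+\beta\sum_{k=n-s+1}^{n}k+a\sum_{k=1}^{n-s}k\\
  &\ =\ a\,\frac{n(n+1)}2+bsn-(b-1)\frac{s(s-1)}2\ \ge\ \frac{A(n,s)}2.
\end{align*}
Short jobs have total length $(1+2\varepsilon)a$, and long jobs have total length at most $(1+2\varepsilon)(a+b)$. Running the jobs one after another, short jobs first, gives
\[
  \OPT\ \le\ (1+2\varepsilon)\,\frac{B(n,s)+an+bs}2.
\]
As $n\to\infty$, the quotient of these bounds tends to $A(1,\lambda)/\bigl((1+2\varepsilon)B(1,\lambda)\bigr)$, which equals $\rho/(1+2\varepsilon)$ by~\eqref{eq:square}. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The exact ratio of $\beta$-SORT rests on one property of the rule: whenever it runs an operation above a threshold, every unfinished job still has such an operation to run. For $1$-SORT, this reduces the analysis to the inequality $m^2+2ms\le\varphi(m^2+s^2)$. It would be interesting to know whether a similar count helps with randomized algorithms for non-uniform testing times, a direction proposed in~\cite{buld}.

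\begin{thebibliography}{9}
\bibitem{albers}
S.~Albers and A.~Eckl.
Explorable uncertainty in scheduling with non-uniform testing times.
In \emph{Approximation and Online Algorithms (WAOA 2020)}, pages 127--142. Springer, 2021.

\bibitem{buld}
F.~Buld.
Exact competitive ratios of index rules for scheduling with obligatory testing.
arXiv:2610.40554, 2026.

\bibitem{dogeas}
K.~Dogeas, T.~Erlebach, and Y.-C.~Liang.
Scheduling with obligatory tests.
In \emph{32nd Annual European Symposium on Algorithms (ESA 2024)}, pages 48:1--48:14, 2024. Full version: arXiv:2406.16734.

\bibitem{durr}
C.~D\"urr, T.~Erlebach, N.~Megow, and J.~Mei{\ss}ner.
An adversarial model for scheduling with testing.
\emph{Algorithmica}, 82:3630--3675, 2020.

\bibitem{jager}
S.~J\"ager, G.~Sagnol, D.~Schmidt genannt Waldschmidt, and P.~Warode.
Competitive kill-and-restart and preemptive strategies for non-clairvoyant scheduling.
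arXiv:2211.02044, 2022.

\bibitem{levi}
R.~Levi, T.~Magnanti, and Y.~Shaposhnik.
Scheduling with testing.
\emph{Management Science}, 65(2):776--793, 2019.

\bibitem{liang}
K.-C.~Liang and Y.-C.~Liang.
Hardness of obligatory-test scheduling on multiple machines.
arXiv:2606.02029, 2026.

\bibitem{rozhon}
V.~Rozho\v{n}.
Test or run? Scheduling jobs of unknown length.
arXiv:2608.30911, 2026.
\end{thebibliography}

\end{document}
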